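\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\br#1{\langle #1\rangle}
\def\Mult#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Bose--Fermi Identities: \\ Existence and Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An identity of Rogers--Ramanujan type rewrites a signed, ``bosonic''
$q$-series as a subtraction-free, ``fermionic'' one. We ask whether
non-negativity of the coefficients guarantees that such an identity exists.
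For alternating sums of theta type, of any rank, divided by an Euler product,
we prove that it does, provided the numerator does not vanish to infinite order
at $q=1$. In general it does not: we give a Lambert series with non-negative
coefficients which has no fermionic form, in any number of variables and with
any choice of bases. As an application we show that every valid linear
inequality between the rank, crank and partition functions has a
subtraction-free generating function.
\end{abstract}

\section{Introduction}
Many $q$-series can be written in two very different ways. The model is the
first Rogers--Ramanujan identity in the form
\begin{equation}
\frac{1}{(q)_\infty}\sum_{j=-\infty}^{\infty}(-1)^jq^{j(5j+1)/2}
=\sum_{n=0}^\infty\frac{q^{n^2}}{(q)_n},
\end{equation}
where $(a;q)_n=(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$. The left side, a signed sum
divided by a product, is called bosonic. The right side, which involves no
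cancellation, is called fermionic.

The main source of such identities is Bailey's lemma~\cite{Andrews,Bailey}. If
$(\alpha,\beta)$ is a Bailey pair relative to $a$, that is, if
$\beta_L=\sum_{r=0}^L\alpha_r/\bigl((q)_{L-r}(aq)_{L+r}\bigr)$, then, subject
to convergence,
\begin{equation}\label{bailey}
\frac{1}{(aq)_\infty}\sum_{L=0}^\infty a^Lq^{L^2}\alpha_L
=\sum_{L=0}^\infty a^Lq^{L^2}\beta_L .
\end{equation}
Schilling and Warnaar~\cite{SW} placed (\ref{bailey}) at the bottom of a
hierarchy of higher-level Bailey lemmas, designed to give fermionic forms for
the characters of coset conformal field theories. At every level, a fermionic
form for the sum is obtained from one for $\beta_L$, which has to be found
first.

The search for fermionic forms, put forward as a general programme by Kedem,
Klassen, McCoy and Melzer~\cite{KKMM} (see also \cite{BM}), has therefore
proceeded one family at a time. Examples are the minimal models~\cite{Welsh},
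the logarithmic triplet models~\cite{FGK,Warnaar07} and truncated theta
series~\cite{AM,WY}. When the search fails, it is natural to suspect that the
difficulty is practical rather than fundamental, as was suggested for the
Borwein polynomials in ref.~\cite{Warnaar01}. This raises the following
question.
\begin{quote}
\em Does a bosonic series with non-negative coefficients always have a
fermionic form?
\end{quote}
We show that the answer is yes for a large class of series, which may have any
rank and need not be modular (theorem~\ref{thE}). We also show that in general
the answer is no (theorem~\ref{thO}). The two results do not exhaust all cases,
and we say in the last section what remains open.

Similar questions have been studied in other settings. P\'olya~\cite{Polya}
proved that a form which is positive on the standard simplex acquires
non-negative coefficients after multiplication by a power of $x_1+\dots+x_s$.
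In theorem~\ref{thE}, finitely many factors of the Euler product play the role
of this multiplier. For rational functions of one variable, the existence of a
subtraction-free expression was settled by Berstel~\cite{Berstel} and
Soittola~\cite{Soittola}. For binomial multisums the question was raised by
Garrabrant and Pak~\cite{GP}.

The paper is organized as follows. Section~\ref{secS} contains the definitions
and the two theorems. In section~\ref{secE} we prove the existence theorem by
summation by parts and a comparison of lattice sums. In section~\ref{secO} we
prove the obstruction, which is arithmetic. Section~\ref{secA} gives
applications to partition inequalities, and section~\ref{secC} a short
discussion.

\section{Fermionic forms for bosonic sums}\label{secS}
Let $\N=\{0,1,2,\dots\}$. A subset of $\Z^s$ is \emph{semilinear} if it is
defined by a finite Boolean combination of linear inequalities and congruences
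with integer coefficients. We use the following fact~\cite{ES,GS}.
\begin{itemize}
\item[(D)] Every semilinear set is a finite disjoint union of sets
$\{v+m_1v_1+\dots+m_kv_k: m\in\N^k\}$, where $v,v_1,\dots,v_k$ are integer
vectors and $v_1,\dots,v_k$ are linearly independent.
\end{itemize}
Throughout, $E$ denotes a polynomial of degree at most two with rational
coefficients. In every sum over powers $q^{E(n)}$ we assume that, for each $X$,
only finitely many $n$ in the range of summation have $E(n)\le X$. We write
$\Mult{a+b}{a}_q=(q)_{a+b}/\bigl((q)_a(q)_b\bigr)$.

\begin{definition}
A Laurent series is fermionic if it is a finite sum of series
\begin{equation}\label{ferm}
\sum_{n\in S}q^{E(n)}\prod_i\Mult{\ell_i(n)+\ell'_i(n)}{\ell_i(n)}_{q^{b_i}}
\prod_j\frac{1}{(q^{c_j};q^{c_j})_{k_j(n)}} .
\end{equation}
Here $S$ is semilinear, $E$ is integer-valued on $S$, the products are finite,
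$b_i$ and $c_j$ are positive integers, and $\ell_i,\ell_i',k_j$ are affine
functions mapping $S$ to $\N$.
\end{definition}
This includes the fermionic sums of refs.~\cite{KKMM,SW}, with their congruence
restrictions and $(m,n)$-systems. Sums and products of fermionic series are
fermionic.

A \emph{quasi-polynomial} on $\Z^s$ is a finite sum
$w(n)=\sum_\zeta\zeta_1^{n_1}\cdots\zeta_s^{n_s}P_\zeta(n)$, where the
$\zeta_i$ are roots of unity and the $P_\zeta$ are polynomials. It
\emph{alternates} in $n_i$ if $\zeta_i\ne1$ whenever $P_\zeta\neq0$. For
periodic $w$ this says that $w$ has mean zero in the variable $n_i$.

\begin{definition}
A bosonic sum of rank $s\ge0$ is a series
\begin{equation}\label{bos}
\sum_{n\in\N^s}w(n)q^{E(n)},
\end{equation}
where $w$ is an integer-valued quasi-polynomial which vanishes whenever
$E(n)\notin\Z$. It is Gaussian if the quadratic part of $E$ is positive on
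$\R_{\ge0}^s\setminus\{0\}$. It is admissible if it is Gaussian and $w$
alternates in all but at most one of the variables.
\end{definition}
Every Gaussian sum of rank one is admissible. Hence unary theta functions,
their derivatives, and partial and false theta functions are finite sums of
admissible sums. So are the Hecke-type double sums which appear in
ref.~\cite[section 5]{SW}.

We put $q=e^{-t}$ when we consider the limit $q\uparrow1$. A series is
\emph{flat} if it is $O(t^A)$ for every $A$ in this limit.

\begin{theorem}\label{thE}
Let $r,M,a_1,\dots,a_r$ be positive integers with $\gcd(a_1,M)=1$, and let
\begin{equation}
F(q)=\frac{\Theta(q)}{(q^{a_1};q^M)_\infty\cdots(q^{a_r};q^M)_\infty},
\end{equation}
where $\Theta$ is a finite sum of Gaussian bosonic sums. Assume one of the
following.
\begin{itemize}
\item[\rm(i)] All these sums are admissible, and $\Theta$ is not flat.
\item[\rm(ii)] With $D$ the largest value of $s+\deg w$ among these sums,
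$t^{D/2}\Theta$ has a non-zero limit as $t\downarrow0$.
\end{itemize}
Then $F$ is fermionic if and only if its coefficients are non-negative.
\end{theorem}
In case (i) the terms of $\Theta$ may cancel to any finite order at $q=1$. The
fermionic form which we construct contains no $q$-binomials and exactly $r$
denominators, all in base $q^M$.

\begin{theorem}\label{thO}
Let $w(d)=3$ if $d\equiv\pm1\pmod 7$ and $w(d)=-1$ otherwise. The series
\begin{equation}\label{lambert}
G(q)=\sum_{\substack{d,e\ge1\\ de\equiv1\ (\mathrm{mod}\ 7)}}w(d)\,q^{de}
=3q+4q^8+4q^{15}+4q^{22}+6q^{29}+3q^{36}+\cdots
\end{equation}
has non-negative coefficients but is not fermionic. More generally, $cG+B$ is
not fermionic for any $c>0$ and any power series $B$ with bounded coefficients.
\end{theorem}
The series $G$ is a bosonic sum of rank two, though not a Gaussian one. Taking
$B=1/(1-q)$ gives an example all of whose coefficients are strictly positive.

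Theorem~\ref{thE} removes the need for a fermionic form of $\beta_L$ in
Bailey's lemma.
\begin{corollary}
Let $(\alpha,\beta)$ be a Bailey pair relative to $a=q^\ell$, $\ell\in\N$.
Assume that $a^Lq^{L^2}\alpha_L$ is a finite sum of terms $w(L)q^{E(L)}$, each
the summand of a Gaussian bosonic sum, and that $\sum_La^Lq^{L^2}\alpha_L$ is
not flat. Then $\sum_La^Lq^{L^2}\beta_L$ is fermionic if and only if its
coefficients are non-negative.
\end{corollary}
\begin{proof}
Apply theorem~\ref{thE}(i) to the left side of (\ref{bailey}).
\end{proof}

\section{Proof of theorem~\ref{thE}}\label{secE}
We first remove the cancellation in $\Theta$ by summation by parts. We then
show that, once no cancellation is left at leading order, the positive terms
absorb the negative ones in a subtraction-free way.

Let $\cL=\Z[q,q^{-1}]$, and let $\cR$ be the ring generated by $\cL$ and all
$1/(1-q^b)$, $b\ge1$. The coefficients $\rho_n$ of $\rho\in\cR$ are given by a
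quasi-polynomial for large $n$. We write $\ord\rho$ for the order of vanishing
at $q=1$, and by the poles of $\rho$ we mean those on the unit circle. Since
$(1-q)/(1-q^b)\to1/b$, expansion at $q=1$ makes $\cR$ a dense subring of
$\Q((t))$.

A \emph{cone sum} of dimension $s$ is a Gaussian sum (\ref{bos}) with $w=1$. By
comparison with an integral it is asymptotic to a positive multiple of
$t^{-s/2}$. For example
\begin{equation}\label{theta}
\vartheta_a:=\sum_{n\ge0}q^{an^2}\sim\tfrac12\sqrt{\pi/(at)} .
\end{equation}
For $h\in\Z$, let $\cN_h$ be the additive group generated by all products
$\sigma\Gamma$, where $\sigma\in\cR$, $\Gamma$ is a cone sum of dimension $s$
and $2\ord\sigma-s\ge h$. Put $\cN=\bigcup_h\cN_h$. Every element of $\cN_h$ is
$O(t^{h/2})$.

A Gaussian sum (\ref{bos}) lies in $\cN_{-s-\deg w}$. Indeed, after splitting
into residue classes, $w$ is an integer combination of products
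$\prod_i\binom{n_i+d_i}{d_i}$ with $\sum d_i\le\deg w$. Such a weight is
removed by writing each $n_i$ as a sum of $d_i+1$ new variables.

\subsection{Summation by parts}
The next lemma is an exact version of the Euler--Maclaurin expansion for sums
of theta type (cf.\ \cite{Zagier}). The point is that the remainder lies in
$\cN_h$, and is not merely $O(t^{h/2})$.

\begin{lemma}\label{lemN}
Let $X$ be an $\cR$-linear combination of admissible sums. There are
$R_0,R_a\in\Q((t))$, with $a$ ranging over a finite set of squarefree positive
integers, such that for every $h$
\begin{equation}
X-\sigma_0-\sum_a\sigma_a\vartheta_a\in\cN_h
\end{equation}
whenever $\sigma_0,\sigma_a\in\cR$ agree with $R_0,R_a$ to sufficiently high
order. If each of the sums has rank zero, or has rank one and an exponent whose
leading coefficient is a rational square, then only $a=1$ is needed.
\end{lemma}

\begin{proof}
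We work in the completion $\varprojlim_h\Q\cN/\Q\cN_h$. Multiplication by $1-q$
raises $h$ by two, so this is a vector space over $\Q((t))$. For a
rational-valued quasi-polynomial $w$, and any $E$ whose quadratic part is
positive on $\R_{\geq0}^s\setminus\{0\}$, define
\begin{equation}
\br{w,E}=\sum_{0\le c<1}e^{-ct}\sum_{\substack{n\in\N^s\\ E(n)-c\in\Z}}
w(n)q^{E(n)-c}.
\end{equation}
The outer sum is finite, and $\br{w,E}$ equals (\ref{bos}) when the latter is
defined. We give the expression $t^i\br{w,E}$ the \emph{order}
$h=2i-s-\deg w$. It lies in the closure of $\Q\cN_h$.

We claim that for every affine function $\ell$ with rational coefficients
\begin{equation}\label{taylor}
\br{w,E+\ell}=\sum_{i\ge0}\frac{(-t)^i}{i!}\br{w\ell^i,E}.
\end{equation}
The series converges, because its $i$-th term has order at least $i-s-\deg w$.
The claim is clear for constant $\ell$. If it holds for $\ell$ and $\ell'$, for
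all $w$ and $E$, then it holds for $\ell\pm\ell'$. After splitting into residue
classes it therefore suffices to treat $\ell=n_1$, with $E$ integral. In that
case we use Newton's formula
\begin{equation}
q^{n_1}=\sum_{i<j}\binom{n_1}{i}(q-1)^i
+(q-1)^j\sum_{\substack{u,v\ge0\\u+v=n_1-1}}\binom{v}{j-1}q^u .
\end{equation}
The last term contributes $(q-1)^j$ times a Gaussian sum in the $s+1$ variables
$u,v,n_2,\dots,n_s$, with weight of degree at most $\deg w+j-1$. This has order
at least $j-s-\deg w$. Letting $j\to\infty$ gives (\ref{taylor}).

Let a superscript $+$ denote the shift $n_1\to n_1+1$, and put $\ell=E^+-E$.
For a quasi-polynomial $g$, the difference $\br{g,E}-\br{g^+,E^+}$ consists of
the terms with $n_1=0$. By (\ref{taylor}),
\begin{equation}\label{parts}
\br{g-g^+,E}=\br{g,E}\big|_{n_1=0}
+\sum_{i\ge1}\frac{(-t)^i}{i!}\br{g^+\ell^i,E}.
\end{equation}
Consider the finite-dimensional space of quasi-polynomials of given period and
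bounded degree which alternate in a given set of variables including $n_1$. On
this space $g\mapsto g-g^+$ is injective, hence bijective. So if $w$ alternates
in $n_1$, then (\ref{parts}) writes $\br{w,E}$ as a sum of rank $s-1$ plus sums
of rank $s$. All of these have larger order, and their weights alternate in
every remaining variable in which $w$ does. By iteration, $X$ becomes a
convergent series of expressions of rank at most one, involving finitely many
exponents $E$.

Now let $s=1$. By (\ref{taylor}) we may take $E=\alpha n^2$. Write
$\alpha=au^2/v^2$ with $a$ squarefree and $u,v$ positive integers. Using $un$
as summation variable, we may assume $u=1$. The weight is the sum of an
alternating part, treated as above, and a polynomial. For $k\ge1$, equation
(\ref{parts}) with $g=n^{k-1}$ and $\ell=\alpha(2n+1)$ gives
\begin{equation}
2\alpha t\,\br{n^k,E}=\delta_{k,1}+(k-1)\br{n^{k-2},E}
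+\text{expressions of larger order}.
\end{equation}
By induction on $k$, every expression of rank one is thus a combination of $1$
and $\br{1,E}$, with terms of no smaller order, plus expressions of larger
order. Iterating, we find that it lies in $\Q((t))+\Q((t))\br{1,E}$. Finally,
$\br{1,an^2/v^2}-v\vartheta_a$ has a periodic weight of mean zero, and so lies
in $\Q((t))$.

We have shown that $X=R_0+\sum_aR_a\vartheta_a$ in the completion. For good
enough approximations $\sigma_0,\sigma_a$, the element
$Y=X-\sigma_0-\sum_a\sigma_a\vartheta_a$ of $\cN$ therefore satisfies
$bY\in\cN_h$ for some positive integer $b$. Choose $\mu\in\cR$ such that
$1-b\mu$ vanishes to high order at $q=1$. Then $\ord\mu=0$, and
$Y=\mu\,bY+(1-b\mu)Y\in\cN_h$.
\end{proof}

\subsection{Comparison of cone sums}
Let $\cP$ be the set of finite sums of series (\ref{ferm}) in which both
products are empty. It is closed under sums and products, and it contains all
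cone sums and all $1/(1-q^b)$.

\begin{lemma}\label{lemP}
{\rm(a)} An element of $\cP+\cL$ with non-negative coefficients lies in $\cP$.

{\rm(b)} If $\rho\in\cR$ and $\rho_n\ge0$ for large $n$, then
$\rho\in\cP+\cL$.

{\rm(c)} If $E$ and $E'$ have integer coefficients and those of $E'-E$ are
non-negative, then
$\sum_{n\in\N^s}\bigl(q^{E(n)}-q^{E'(n)}\bigr)/(1-q)\in\cP$.
\end{lemma}

\begin{proof}
(a) Delete from each set $S$ the finitely many points at which $E$ is below a
large bound. Then restore the initial terms of the series as monomials.

(b) On each class of a suitable modulus $b$, $\rho_n$ is eventually an
integer-valued polynomial which is zero or has positive leading coefficient.
Far enough out, all its forward differences are non-negative. So up to an
element of $\cL$, $\rho$ is a sum of terms $q^c/(1-q^b)^i$.

(c) Add one monomial to $E$ at a time, and use
\begin{equation}
\frac{1-q^{xy}}{1-q}=\sum_{0\le u<x}\ \sum_{0\le v<y}q^{uy+v},
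\qquad x,y\in\{1,n_1,\dots,n_s\}.
\end{equation}
The exponent remains quadratic and the constraints are linear.
\end{proof}

The following lemma traps a cone sum between two sums of rank one.

\begin{lemma}\label{lemS}
Let $\Gamma$ be a cone sum of dimension $s$ and let $\eps>0$. There are finite
sums $\underline\Gamma$, $\overline\Gamma$ of cone sums of dimension at most
$s$ such that
\begin{equation}\label{sandwich}
\frac{\Gamma-\underline\Gamma}{1-q}\in\cP,\qquad
\frac{\overline\Gamma-\Gamma}{1-q}\in\cP,\qquad
\lim_{q\uparrow1}\ \overline\Gamma/\underline\Gamma\le(1+\eps)^{s/2}.
\end{equation}
Both are of the kind described in the last sentence of lemma~\ref{lemN}.
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Let $B$ be the symmetric bilinear form of the quadratic
part of $E$, and put $|u|=\sum u_i$. Triangulate $\{u\in\R^s_{\ge0}:|u|=1\}$
into rational simplices. If these are small enough, then for each of them there
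are rational squares $0<\alpha_-<\alpha_+<(1+\eps)\alpha_-$ with
$\alpha_-\le B(u,u')\le\alpha_+$ for all $u,u'$ in the simplex. Assign each
point of $\N^s$ to the first of the corresponding cones which contains it, and
apply (D).

This splits $\N^s$ into pieces $\{v+\sum m_iv_i\}$ for which
\begin{equation}\label{piece}
0<\alpha_-|v_i||v_j|\le B(v_i,v_j)\le\alpha_+|v_i||v_j|.
\end{equation}
Put $\la(m)=\sum m_i|v_i|$. After a further splitting into residue classes, $E$
and $\alpha_\pm\la^2$ have integer coefficients as polynomials in $m$. Let
$E_\pm=\alpha_\pm\la^2\pm C(\la+1)$, with $C$ a large integer. Then $E_+-E$ and
$E-E_-$ have non-negative coefficients.

Let $\underline\Gamma$ and $\overline\Gamma$ be the sums of $q^{E_+(m)}$ and
$q^{E_-(m)}$ over all pieces. The first two claims in (\ref{sandwich}) follow
from lemma~\ref{lemP}(c), and the third by comparison with integrals. On a
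piece of positive dimension, the number of solutions of $\la(m)=n$ is a
quasi-polynomial in $n\ge0$. Summing over $n$ proves the last assertion.
\end{proof}

Next we show that a cone sum, whatever its sign, is absorbed by a rational
function of the same size.

\begin{lemma}\label{lemD}
Let $\Gamma$ be a cone sum of dimension $s$. Let $\sigma\in\cR$ have poles of
order at most $j$, where $j\ge1$, and let $k$ be an integer with $2j+s\le2k$.
Then $\sigma\Gamma+\rho\in\cP$ for some $\rho\in\cR$ with $\rho_n=O(n^{k-1})$.
If $2j+s<2k$, then for any $\eps>0$ we can have $|\rho_n|\le\eps n^{k-1}$ for
large $n$.
\end{lemma}

\begin{proof}
We use induction on $s$. By the splitting (\ref{piece}), refined modulo~$2$, we
may assume that $E$ has integer coefficients and that every quadratic monomial
has coefficient at least $4$. Fix $L\ge3$. The terms in which some variable is
below a given bound form finitely many cone sums of smaller dimension, to which
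the second assertion applies by induction. After removing them and shifting the
variables, we may assume that all linear coefficients of $E$ are at least $L$.

The polynomial $\kappa(x,y)=(x+y)^2+3x+y$ is twice Cantor's pairing function,
so it maps $\N^2$ bijectively onto $2\N$. Let
\begin{equation}
E_0(n)=E(0)+\sum_{i\le s/2}\kappa(n_{2i-1},n_{2i})+\eta Ln_s,
\end{equation}
where $\eta\in\{0,1\}$ is the parity of $s$. Then $E-E_0$ has non-negative
coefficients, and
\begin{equation}
\Gamma_0:=\sum_{n\in\N^s}q^{E_0(n)}
=\frac{q^{E(0)}}{(1-q^2)^{\lfloor s/2\rfloor}(1-q^L)^{\eta}} .
\end{equation}
Put $\tau=Cq^{-C}(1-q)^{-j}$, where the integer $C$ is so large that
$\sigma+\tau$ has non-negative coefficients, and let $\rho=\tau\Gamma_0$. By
lemma~\ref{lemP},
\begin{equation}
\sigma\Gamma+\rho=(\sigma+\tau)\Gamma+(1-q)\tau\,\frac{\Gamma_0-\Gamma}{1-q}
\in\cP .
\end{equation}
The pole of $\rho$ at $q=1$ has order $j+\lceil s/2\rceil\le k$, and its other
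poles have smaller order. If $2j+s<2k$, then either this order is less than
$k$, or $s$ is odd and $\rho_n/n^{k-1}$ tends to a limit which is $O(1/L)$.
Take $L$ large.
\end{proof}

Fix distinct primes $b_1,b_2,\dots$ in the progression $a_1+M\N$, and put
\begin{equation}
W_K=\prod_{i=1}^K\frac1{1-q^{b_i}} .
\end{equation}
All poles of $W_K$ other than $q=1$ are simple. Hence, for fixed non-zero
$\sigma\in\cR$ and large $K$, the pole of $\sigma W_K$ at $q=1$ has larger
order than any other. The coefficients of $\sigma W_K$ are then asymptotic to
$cn^{K-\ord\sigma-1}$, where $c$ has the sign of $\sigma$ just below $q=1$.

\begin{lemma}\label{lemM}
Let $X\in\cN_h$ satisfy $\liminf_{t\downarrow0}t^{-h/2}X>0$. Then for large $K$
we have $XW_K\in\rho+\cP$, where $\rho\in\cR$ and $\rho_n>0$ for large $n$.
\end{lemma}

\begin{proof}
Write $X=\sum_i\pm\sigma_i\Gamma_i$ as in the definition of $\cN_h$, with each
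$\sigma_i$ positive just below $q=1$. Let $X'$ be obtained by replacing
$\Gamma_i$ by $\underline\Gamma_i$ in the terms with a plus sign, and by
$\overline\Gamma_i$ in the others. Then
\begin{equation}\label{XX}
X-X'=\sum_i(1-q)\sigma_i\Phi_i ,
\end{equation}
where $\Phi_i\in\cP$ is a difference of sums of cone sums, divided by $1-q$. If
$\eps$ in lemma~\ref{lemS} is small, then $X'$ still lies between two positive
multiples of $t^{h/2}$ for small $t$.

By lemma~\ref{lemN}, $X'\in\cR+\cR\vartheta_1+\cN_{h+1}$. The leading term of
an element of $\cR$ is an integer power of $t$, while for $\cR\vartheta_1$ the
exponent lies in $\Z+\frac12$. These cannot cancel, so
\begin{equation}
X'=\begin{cases}\sigma+Y&\text{if } h=2m,\\
\sigma\vartheta_1+Y&\text{if } h=2m-1,\end{cases}
\end{equation}
where $Y\in\cN_{h+1}$, $\sigma\in\cR$ and $\sigma\sim ct^m$ with $c>0$.

Take $K$ large and put $k=K-m$. The coefficients of $\sigma W_K$ are asymptotic
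to a positive multiple of $n^{k-1}$. Call a series $Z$ \emph{negligible} if for
every $\eps>0$ there is $\rho\in\cR$ with $Z+\rho\in\cP$ and
$|\rho_n|\le\eps n^{k-1}$ for large $n$. By lemma~\ref{lemP}(b),
$(1-q)\sigma_iW_K\in\cP+\cL$. By lemma~\ref{lemD} with $j=1$, all elements of
$\cL\Phi_i$ and of $\cL\vartheta_1$ are negligible. So (\ref{XX}) shows that
$(X-X')W_K$ is negligible.

Lemma~\ref{lemD} also applies to each term of $YW_K$, with $2j+s\le2K-h-1$. If
$h=2m$, this bound is $2k-1$ and $YW_K$ is negligible. Then $XW_K-\sigma W_K$
is negligible, which proves the lemma in this case.

If $h=2m-1$, the bound is $2k$. Hence $YW_K+\rho'\in\cP$ for some
$\rho'\in\cR$ with $\rho'_n=O(n^{k-1})$. Write $\sigma W_K\in\tau+\cL$ with
$\tau\in\cR\cap\cP$. For every $L$ we have
$\tau\vartheta_1\in\tau\sum_{n<L}q^{n^2}+\cP$. Thus
\begin{equation}
XW_K-\Bigl(\tau\sum_{n<L}q^{n^2}-\rho'\Bigr)
\end{equation}
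is negligible. For large $L$ the expression in brackets has coefficients which
eventually exceed $n^{k-1}$, and the lemma follows.
\end{proof}

\subsection{Completion of the proof}
A fermionic series has non-negative coefficients, so only the converse needs
proof. Assume that $F$ has non-negative coefficients. As $F\ne0$, we have
$\Theta>0$ for $0<q<1$.

We first check that $\Theta$ satisfies the hypothesis of lemma~\ref{lemM}. In
case (ii) take $h=-D$. In case (i) apply lemma~\ref{lemN}. Since $\Theta$ is
not flat, $R_0$ and the $R_a$ are not all zero. Let $h$ be the least of the
numbers $2\ord R_0$ and $2\ord R_a-1$. Then $\Theta\in\cN_h$. The numbers
$a^{-1/2}$, for squarefree $a$, are linearly independent over $\Q$. So
(\ref{theta}) gives $\Theta\sim ct^{h/2}$ with $c\neq0$, and hence $c>0$.

Fix $K$ and $\rho$ as in lemma~\ref{lemM}. Choose $n_0$ and $C$ such that
$\rho_n=0$ for $n<-n_0$, $\rho_n\ge-C$ for $|n|\le n_0$, and $\rho_n\ge1$ for
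$n>n_0$. Write $F=\Theta U$, and let $U_B$ be the product of those factors
$1/(1-q^b)$ of $U$ for which $b\le B$. For large $B$, $V=U_B/W_K$ is again a
product of such factors, and
\begin{equation}\label{UB}
\Theta U_B\in\rho V+\cP .
\end{equation}

We claim that $\rho V$ has positive coefficients from some degree $n_1$ on,
where $n_1$ does not depend on $B$ once $B$ is large. The argument is of the
kind used by Bateman and Erd\H os~\cite{BE}. The coefficient $V_n$ counts
partitions of $n$ in which each part size is available in at most $r$ colours.
Put $S(n)=V_0+\dots+V_n$ and fix $J\ge1$.

A partition of $n$ with at least $J$ different coloured parts yields, by
deleting one part, at least $J$ partitions of smaller numbers. Each of these
arises from at most $r$ partitions of $n$. The other partitions of $n$ number
at most $(rn^2+1)^J$. Hence
\begin{equation}
V_n\le\frac rJ\,S(n-1)+(rn^2+1)^J .
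\end{equation}
Once $V$ contains a fixed set of $2J+1$ factors, $S(n-1)\ge c\,n^{2J+1}$ for
some $c>0$ independent of $B$. It follows that $S(n)\le(1+2r/J)S(n-1)$ for
large $n$, uniformly in $B$. The coefficient of $q^n$ in $\rho V$ is at least
\begin{equation}
S(n-n_0-1)-C\bigl(S(n+n_0)-S(n-n_0-1)\bigr).
\end{equation}
Choosing $J$ with $C\bigl((1+2r/J)^{2n_0+1}-1\bigr)<1$ proves the claim.

By (\ref{UB}) and lemma~\ref{lemP}(b), $\Theta U_B$ lies in $\cP+\cL$ and has
positive coefficients from degree $n_1$ on. For large $B$ its earlier
coefficients are those of $F$. So $\Theta U_B\in\cP$ by lemma~\ref{lemP}(a).
Finally, $U/U_B$ is a product of $r$ factors of the form
\begin{equation}
\frac1{(q^a;q^M)_\infty}=\sum_{n\ge0}\frac{q^{an}}{(q^M;q^M)_n}.
\end{equation}
Hence $F$ is fermionic. \hfill$\Box$

\medskip
Up to the last paragraph, the assumption on $F$ was used only to fix the sign
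of $\Theta$ near $q=1$. Letting $B\to\infty$ we therefore also obtain the
following.
\begin{itemize}
\item[(P)] If (i) or (ii) holds and $\Theta$ is positive just below $q=1$, then
the coefficients of $F$ are positive from some degree on.
\end{itemize}

\section{Proof of theorem~\ref{thO}}\label{secO}
Let $\chi$ be a cubic character modulo $7$. Its kernel is $\{\pm1\}$, so
$3w(d)=1+4\chi(d)+4\overline\chi(d)$ when $7\nmid d$. Let $\tau(N)$ be the
number of divisors of $N$, and put $A(N)=\sum_{d\mid N}\chi(d)$. For
$N\equiv1\pmod7$ the substitution $d\to N/d$ shows that $A(N)$ is real. So the
coefficient of $q^N$ in (\ref{lambert}) is
\begin{equation}\label{gN}
g(N)=\tfrac13\bigl(\tau(N)+8A(N)\bigr).
\end{equation}

\begin{proof}[Proof that $g(N)\ge0$]
A prime power $p^e$ exactly dividing $N$ contributes to $A(N)$ the factor $e+1$
if $\chi(p)=1$. Otherwise it contributes $1$, $-\overline\chi(p)$ or $0$,
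according as $e\equiv0$, $1$ or $2\pmod3$. Suppose $A(N)\ne0$, and let $k$ be
the number of primes with $\chi(p)\neq1$ and $e\equiv1\pmod 3$. The product of
$\chi(p)$ over these primes is $\chi(N)=1$. Hence $k\ne1$, the sign of $A(N)$
is $(-1)^k$, and $|A(N)|\le2^{-k}\tau(N)$. If $A(N)<0$ then $k\ge3$, and
(\ref{gN}) is non-negative.
\end{proof}

The obstruction is that the coefficients of a fermionic series of this size
obey a monotonicity law under multiplication.

\begin{lemma}\label{lemO}
Let $\sum_N\varphi(N)q^N$ be fermionic, with $\varphi(N)=O(\tau(N))$ for
$N\ge1$. There are a constant $C$, a modulus $M$ divisible by $7$, and a
squarefree integer $m_0$ whose prime factors all have $\chi(p)=1$, with the
following property. Let $m$ and $m'$ be squarefree with $m_0\mid m\mid m'$. Let
$P$ and $P'$ be primes, sufficiently large in terms of $m'$, with
$P\equiv(m'/m)P'\pmod M$. Then
\begin{equation}
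\varphi(m'P')\ge\varphi(mP)-C .
\end{equation}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thO}]
Suppose $cG+B$ is fermionic, and apply the lemma to its coefficients. Let $m$
be a squarefree multiple of $m_0$ with $k$ prime factors, all having
$\chi(p)=1$. Let $m'=mpp'$, where $p$ and $p'$ are distinct primes congruent to
$3$ modulo $7$ which do not divide $M$. By Dirichlet's theorem there are large
primes $P$ and $P'$ with $mP\equiv1\pmod7$ and $P\equiv pp'P'\pmod M$.

Then $\chi(P)=1$ and $\chi(P')=\chi(3)$. Since $(1+\chi(3))^3=-1$, equation
(\ref{gN}) gives
\begin{equation}
g(mP)=3\cdot2^{k+1},\qquad g(m'P')=0 .
\end{equation}
For large $k$ this contradicts the lemma.
\end{proof}

\subsection{Proof of lemma~\ref{lemO}}
The hypothesis implies
\begin{equation}\label{growth}
\sum_{N\le X}\varphi(N)=O(X\log X),\qquad\varphi(N)=o(\sqrt N).
\end{equation}
Since there is no cancellation, every part of the fermionic form obeys the
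bounds that $\varphi$ does.

\medskip\noindent{\em Reduction to binary quadratic polynomials.}
By (D) we may take $S=\N^s$ in each sum (\ref{ferm}). The affine functions then
have coefficients in $\N$. Suppose that some $k_j$ is non-constant, or that
$\ell_i$ and $\ell_i'$ are both non-constant. At $n=(x,\dots,x)$ the
corresponding factor counts, among others, all partitions with at most three
parts, each at most $x$. This gives at least $x^3/6$ terms of degree $O(x^2)$,
contrary to (\ref{growth}).

So each factor counts partitions into a fixed number of parts. These parts may
be taken as further summation variables, subject to linear inequalities. Using
(D) again, we find that $\varphi$ is a finite sum of functions
\begin{equation}
r_E(N)=\#\{n\in\N^s:E(n)=N\}.
\end{equation}
As $E(n)=O(1+|n|^2)$, the bound (\ref{growth}) forces $s\le2$. If $s\le1$ then
$r_E\le2$. From now on $s=2$, and $Q$ is the quadratic part of $E$.

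\medskip\noindent{\em Degenerate forms give bounded functions.}
Let $Q=\alpha\la^2$, with $\la$ an integer linear form. Suppose that $Q$
vanishes at some non-zero $v\in\N^2$, and take $u\in\N^2$ independent of $v$.
The points $iu+jv$ with $i\le\sqrt X$ and $j\le X$ have $E=O(X)$, contrary to
(\ref{growth}). So we may assume that $\la$ has positive coefficients, and then
$\alpha>0$.

The equation $E(n)=N$ now forces $\la(n)=\sqrt{N/\alpha}+O(1)$. If the linear
part of $E$ were a multiple of $\la$, then $r_E(N)$ would be of order $\sqrt N$
infinitely often, contrary to (\ref{growth}). Therefore $\la(n)$ and $E(n)$
determine $n$, and $r_E$ is bounded.

\medskip\noindent{\em Non-degenerate forms have no constant term.}
If $Q$ has discriminant $\Delta\ne0$, then $E(n)=Q(n+v)+c$ with $v\in\Q^2$ and
$c\in\Q$. Let $M_0$ be $28$ times the absolute value of the product of all
non-zero numerators and denominators of $\Delta$, $c$, the entries of $v$ and
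the coefficients of $Q$.

Suppose $c\ne0$. Let $D$ be the product of the first $k$ primes
$p\equiv1\pmod{M_0}$. For each of them $\Delta$ is a non-zero square modulo
$p$, so $Q(n+v)\equiv0\pmod p$ has $2p-1\ge3p/2$ solutions. The square
$[0,D)^2$ thus contains at least $(3/2)^kD$ points with $E(n)\equiv c\pmod D$.
At these points $E(n)\le C_1D^2$, with $C_1$ independent of $k$. On the other
hand $c$ is a unit modulo $D$, so
\begin{equation}
\sum_{\substack{1\le N\le C_1D^2\\N\equiv c\ (\mathrm{mod}\ D)}}\tau(N)
\le2\sum_{d\le\sqrt{C_1}\,D}\Bigl(\frac{C_1D}{d}+1\Bigr)=O(D\log D).
\end{equation}
Hence $(3/2)^k=O(\log D)$. But $\log D=O(k\log k)$ by the prime number theorem
for arithmetic progressions. This contradiction shows that $c=0$.

\medskip\noindent{\em Non-square discriminants can be avoided.}
Let $\Delta$ be a non-square. The quadratic character of $\Q(\sqrt\Delta)$
takes the value $-1$ on some class $u$ modulo $M_0$. A prime
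$p\equiv u^3\pmod{M_0}$ has $\chi(p)=1$, and $Q$ is anisotropic modulo $p$. So
$p$ occurs to an even power in every non-zero value of $E$.

Choose such a prime for each $E$ of this kind, and let $m_0$ be the product of
the distinct primes chosen. Then all these $r_E$ vanish on the squarefree
multiples of $m_0$.

\medskip\noindent{\em Square discriminants.}
For the remaining $E$ there is a common positive integer $\kappa$ such that
$\kappa E(n)=x(n)y(n)$, with $x$ and $y$ integer affine functions. The map
$n\mapsto(x,y)$ is injective. Its image on $\N^2$ is defined by two linear
inequalities and by congruences modulo some $M$. We take $M$ to be the same for
all $E$ and divisible by $7$.

Let $m$ be a squarefree multiple of $m_0$, and let $P$ be a prime which is
large in terms of $m$. If $xy=\kappa mP$, then exactly one of $x$ and $y$ is
prime to $P$. Call it $d$ and the other $e$. Then $d\mid\kappa m$, the numbers
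$d$ and $e$ have the same sign, and $|e|$ is much larger than $|d|$.

If a linear inequality involves $e$, its truth therefore depends only on the
sign of $d$. If it does not involve $e$, the same holds as soon as $|d|$
exceeds a constant independent of $m$. Adding up all the $r_E$ we obtain
\begin{equation}\label{divsum}
\varphi(mP)=\sum_{d\in\Z,\ d\mid\kappa m}
\nu\Bigl(d,\frac{\kappa m}{d}P\Bigr)+O(1).
\end{equation}
Here $\nu(d,e)\ge0$ depends only on the sign of $d$ and the classes of $d$ and
$e$ modulo $M$. The error is bounded independently of $m$ and $P$.

If $m\mid m'$ and $P\equiv(m'/m)P'\pmod M$, then every term of (\ref{divsum})
also occurs in the corresponding sum for $\varphi(m'P')$. The other terms of
that sum are non-negative, and the lemma follows. \hfill$\Box$

\section{Applications}\label{secA}
We give three situations in which theorem~\ref{thE} yields a statement with no
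analytic hypothesis.

\subsection{Rank and crank inequalities}
Let $p(n)$ be the number of partitions of $n$, and let $N(m,n)$ and $M(m,n)$
count those of rank $m$ and of crank $m$. Many inequalities between these
numbers are known, see for example refs.~\cite{CM,JZ}. For fixed values of $m$,
all of them come from Bose--Fermi identities.

\begin{corollary}
Let $c(n)$ be a finite integer linear combination of the functions $p(n-k)$,
$N(m,n-k)$ and $M(m,n-k)$, where $k,m\in\Z$. If $c(n)\ge0$ for all $n\ge n_0$,
then $F=\sum_{n\ge n_0}c(n)q^n$ is fermionic.
\end{corollary}

\begin{proof}
Up to polynomials, the generating functions of $N(m,n)$ and $M(m,n)$ are
\begin{equation}
\frac1{(q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j(bj-1)/2+|m|j}(1-q^j),
\end{equation}
with $b=3$ and $b=1$ respectively~\cite{AG,ASD}. By the pentagonal number
theorem, $\Theta=(q)_\infty F$ is a finite sum of Gaussian sums of rank at most
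one. If $\Theta$ is not flat, theorem~\ref{thE} applies. We show that otherwise
$F$ is a Laurent polynomial, in which case the claim is trivial.

Put $\psi(t)=\sum_{j\ge0}(-1)^je^{-(2j+1)^2t}$. Then
\begin{equation}
\sum_{j\ge0}(-1)^jq^{j(3j+1)/2}-\sum_{j\ge1}(-1)^jq^{j(3j-1)/2}
=q^{-1/24}\bigl(\psi(t/24)+\psi(3t/8)\bigr),
\end{equation}
and the sum of the same two series is $(q)_\infty$. Shifting summation indices,
we find $\sigma_0,\dots,\sigma_4\in\Q[q,q^{-1}]$ with
\begin{equation}
\Theta=\sigma_0+g_1\psi(t/24)+g_2\psi(t/8)+g_3\psi(3t/8)+\sigma_4(q)_\infty ,
\end{equation}
where $g_1=q^{-1/24}\sigma_1$, $g_2=q^{-1/8}\sigma_2$ and
$g_3=g_1+q^{-3/8}\sigma_3$ are entire in $t$.

The asymptotic expansion of $\psi$ is $\sum_k\psi_kt^k$, where $2\,k!\,\psi_k$
is the absolute value of the $2k$-th Euler number~\cite{Zagier}. Thus
$\psi_k/\psi_{k-1}\sim16k/\pi^2$. If $g$ is entire with lowest term
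$\gamma t^i$, the $k$-th coefficient of $g(t)\psi(\alpha t)$ is therefore
asymptotic to $\gamma\alpha^{k-i}\psi_{k-i}$.

If some $g_j\ne0$, the largest such $j$ dominates, and the expansion of
$\Theta$ is not zero. So flatness forces $g_1=g_2=g_3=0$. It then forces
$\sigma_0=0$, and $F=\sigma_4$.
\end{proof}

\subsection{Truncated theta series}
Series of the following kind have been studied by Andrews and Merca~\cite{AM},
Guo and Zeng~\cite{GZ}, Wang and Yee~\cite{WY} and Merca~\cite{Merca}.

\begin{corollary}
Let $0<a<M$ be coprime, $k\ge1$ and $\eta\in\{0,1\}$. Then
\begin{equation}
\frac{\sum_{j\ge k}(-1)^{j-k}q^{Mj(j+1)/2-aj}\bigl(1-q^{(2j+1)a}\bigr)}
{(q^a;q^M)_\infty(q^{M-a};q^M)_\infty(q^M;q^M)^\eta_\infty}
\end{equation}
is fermionic if and only if its coefficients are non-negative.
\end{corollary}

\begin{proof}
The sum over all $j\ge0$ is flat, by Jacobi's triple product identity. The
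numerator differs from it by a polynomial with non-zero constant term, and so
is not flat.
\end{proof}

\subsection{Alternating sums of arbitrary rank}
\begin{corollary}
Let $r,s\ge1$. Let $E$ be integer-valued, with quadratic part positive on
$\R^s_{\ge0}\setminus\{0\}$. After finitely many initial terms are deleted,
\begin{equation}
\frac1{(q)_\infty^r}\sum_{n\in\N^s}(-1)^{n_1+\dots+n_s}q^{E(n)}
\end{equation}
is fermionic.
\end{corollary}

\begin{proof}
Iteration of (\ref{parts}) shows that a sum whose weight alternates in every
variable lies in $\Q[[t]]$. Taking $g=w/2$ in (\ref{parts}), we see by
induction on $s$ that the numerator $\Theta$ tends to $2^{-s}$. By (P), only
finitely many coefficients of the series are negative. Deleting initial terms
changes $\Theta$ by an element of $\cL\,(q)_\infty^r$. This is flat, and it is
a finite sum of admissible sums by the pentagonal number theorem. Now apply
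theorem~\ref{thE}(i).
\end{proof}

\section{Conclusion}\label{secC}
Theorem~\ref{thE} shows that for a broad class of bosonic series a Bose--Fermi
identity exists as soon as the coefficients allow it. Theorem~\ref{thO} shows
that no extension of Bailey's lemma, to any level or rank, can produce one for
every bosonic series with non-negative coefficients. We close with what has not
been achieved.

First, theorem~\ref{thE} is an existence theorem. Its fermionic forms have many
variables and pieces, and we do not claim that they arise from an
$(m,n)$-system of Bethe Ansatz type.

Second, the theorem says nothing about flat numerators, such as the usual ones
for the characters of the minimal models. There the cancellation is
exponential, and finitely many summations by parts cannot remove it.

Third, we do not know whether admissibility can be dropped in case (i). Without
it, summation by parts leaves Gaussian integrals over cones of dimension two
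and higher. To extend our proof one would have to control the linear relations
between such integrals, which include volumes of spherical and hyperbolic
polytopes. In the admissible case the independence of square roots suffices.

Finally, we have considered single series only. Whether a family of
polynomials, such as those of ref.~\cite{Warnaar01}, has a fermionic form which
is uniform in its parameters is not decided here.

\end{document}
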